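\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Separation of variables for the 3D Euler equations: solutions of every rank, minimal surfaces, and the uniqueness of Gerstner's wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three dimensional incompressible Euler flows whose Lagrangian map is a finite sum of products of functions of time and functions of the labels. We show by an explicit construction that the number of terms needed can be arbitrarily large. We also show that every minimal surface generates flows in which all particles move on ellipses, and we characterize these flows. In deep water the situation is rigid. An analytic, doubly periodic flow which consists of a drift and finitely many exponentials in time, the latter decaying with depth, is planar up to a transverse current and has only one frequency. The only gravity wave of this kind is Gerstner's.
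\end{abstract}

\section{Introduction}

This article takes up the study of explicit Lagrangian solutions of the Euler equations carried out by Saleva and Tuomela in \cite{ST1,ST2}. One looks for flows in which the position of the particle with label $z$ is $A(t)v(z)$, where $A$ is a matrix and $v$ is a vector. The least possible number of columns of $A$ will be called the rank of the flow.

The oldest example is the wave of Gerstner \cite{G}, a gravity wave on deep water in which every particle moves on a circle. Abrashkin and Yakubovich \cite{AY} embedded it in a family of planar flows depending on a holomorphic function, and the planar flows with harmonic labellings were classified in \cite{AC,CM}. In \cite{ST1} the planar flows of rank at most four were arranged in four families, and it was conjectured that no higher rank occurs.

Much less is known in three dimensions. The first families are due to Yakubovich and Zenkovich \cite{YZ}. Many more, all of rank at most six, were found in \cite{ST2}, where the existence of further solutions was left open. The recent steady flows with closed streamlines in \cite{L,IJL} are also built from a fixed small number of harmonics. As for water waves, the known relatives of Gerstner's wave, such as edge waves \cite{C} and waves in a rotating fluid \cite{P}, have a single direction of propagation. Doubly periodic waves do exist \cite{IP,NWW}, but they are obtained by iteration. So there are two basic questions. Is the rank bounded, so that one could hope to list the solutions rank by rank? And is there a three dimensional, for instance short crested, analogue of Gerstner's wave?

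The answer to the first question is no. Theorem \ref{rank} gives solutions of every rank $m\ge4$. They are waves on a linear flow whose phase surfaces are planes. For parallel planes such waves go back to Kelvin, see Craik and Criminale \cite{CC}, and their rank is at most five. Our planes are not parallel.

The answer to the second question depends on the boundary conditions. Locally there are many three dimensional flows of Gerstner type: by Theorem \ref{minimal} every minimal surface yields a family of them, in general of rank nine, and the flows of \cite{AY} come from the plane. Theorem \ref{converse} shows that, apart from affine flows, these are the only waves of one frequency which are exact at every amplitude. The construction uses an implicit equation of Jacobi, which is familiar from the theory of harmonic morphisms \cite{BW}.

Our main result, Theorems \ref{deep} and \ref{gerstner}, is that no such analogue exists in periodic deep water. We allow any lattice of periods, any finite number of real or complex frequencies, and any drift of the particles. The flow need not be steady in a moving frame, its amplitude need not be small, and its vorticity is not prescribed. The conclusion is that the wave is Gerstner's. The earlier rigidity results that we know of either start from a planar flow, like \cite{AC,CM,Ka}, or assume constant vorticity, like \cite{W}. We do not treat finite depth, the Coriolis force, or deep water flows with a completely arbitrary matrix $A(t)$.

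The proof borrows three ideas from other problems. We expand the flow at infinite depth in the manner of Foias and Saut \cite{FS}, and we show that the expansion determines the flow by a device of Ilyashenko \cite{I}. Then we isolate the interactions on an edge of a convex hull, as was done in \cite{EHS,KY} for Eulerian velocity fields with finitely many Fourier modes. Here there may be infinitely many spatial modes, and a suitable edge has to be found by a connectedness argument.

Section 2 contains the background. In Section 3 we define the rank and construct solutions of every rank, and Section 4 deals with one frequency. The deep water theorems are stated in Section 5 and proved in Sections 5 and 6. In Section 7 we compute the vorticity of the new solutions.

\section{Preliminaries}

\subsection{Notation}

Components of vectors are written as superscripts, and $e_1,e_2,e_3$ is the standard basis. A prime is the derivative of a function of one variable. For $a,b\in\C^3$ we put $\ip ab=\sum a^jb^j$, without conjugation, $|a|^2=\ip a{\bar a}$ and $a\otimes b=ab^T$. A vector is \emph{null} if $\ip aa=0$; its real and imaginary parts are then orthogonal and of equal length. For vector valued maps we write
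\[
 d\alpha\wedge d\beta=\sum_j d\alpha^j\wedge d\beta^j ,
\]
so that $d\alpha\wedge d\alpha=0$. All maps are smooth and all domains are connected.

\subsection{Holomorphic functions with fast decay}

Let $\Sigma=\{s\in\C:\ \re s\ge0,\ |\im s|\le(\re s)^2\}$. The following fact is used in the same way in \cite{I}.

\begin{lemma}\label{PL}
Let $f$ be bounded and holomorphic in the interior of $\Sigma$. If $f(s)=O(e^{-\mu s})$ for every $\mu$ as $s\to\infty$ along the real axis, then $f=0$.
\end{lemma}
\begin{proof}
Let $\re w\ge0$, $r=|1+w|$ and $s=w+3\sqrt{1+w}$. Then $(\re s)^2\ge 9r/2$ and $|\im s|\le4r$, so $\tilde f(w)=f(s)$ is defined on the closed half plane. The function $e^{\mu w}\tilde f$ has exponential growth and is bounded on the imaginary and the positive real axis. The Phragm\'en--Lindel\"of principle, applied in the two quadrants and then in the half plane, gives $|e^{\mu w}\tilde f|\le\sup|f|$. Now let $\mu\to\infty$.
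\end{proof}

\subsection{Euler equations}

The Euler equations with gravity $g\ge0$ are
\begin{equation}\label{euler}
 u_t+u\cdot\nabla u+\nabla p=-ge_3,\qquad \dv u=0 .
\end{equation}
Let $\varphi(z,t)\in\R^3$ be the position of the particle with label $z\in D\subset\R^3$. The symbol $d$ always refers to $z$. If $\det(d\varphi)\ne0$, then $\varphi_t=u(\varphi,t)$ defines $u$ locally. The vorticity form pulled back to $D$ is
\[
 h=d\varphi_t\wedge d\varphi,\qquad\text{and}\qquad h_t=d\varphi_{tt}\wedge d\varphi .
\]
We use Cauchy's classical criterion, see \cite[Section 3]{ST2}.

\begin{theorem}\label{criterion}
The field $u$ solves \eqref{euler} locally if and only if $\det(d\varphi)$ and $h$ are independent of $t$. The pressure, as a function of the labels, is then given by
\begin{equation}\label{pressure}
 dp=-\ip{\varphi_{tt}+ge_3}{d\varphi}.
\end{equation}
\end{theorem}

A map with $\det(d\varphi)\neq 0$ which satisfies these two conditions will be called a \emph{solution}. A change of labels takes solutions to solutions.

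\section{General formulation of the problem}

We are interested in solutions of the form
\begin{equation}\label{sep}
 \varphi(z,t)=A(t)v(z)+a(t),\qquad A(t)\in\R^{3\times m},\quad v:D\to\R^m .
\end{equation}
The least possible $m$ is the \emph{rank} of $\varphi$. It is the dimension of the space spanned by the curves $t\mapsto\varphi(z,t)-\varphi(z_0,t)$, $z\in D$. Hence it does not change if we relabel the particles or multiply $\varphi$ by an invertible matrix depending on $t$. If the columns of $A$ are linearly independent over $\R$ as functions of $t$, and the forms $dv^j$ are linearly independent over $\R$, then the rank is $m$. Indeed, the vectors $v(z)-v(z_0)$ then span $\R^m$.

\subsection{Case of arbitrary $m$}

We first describe the solutions. Let $C$ be a real polynomial of degree $n\ge1$. Let $H_{11}$, $H_{12}$, $H_{22}$ be any functions of $t$ with $H_{11}>0$ and $H_{11}H_{22}>H_{12}^2$. Division of polynomials in $w$,
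\begin{equation}\label{division}
 C(w)(H_{12}+H_{22}w)=\pi(w,t)\,(H_{11}+2H_{12}w+H_{22}w^2)-H_{13}-H_{23}w ,
\end{equation}
defines $\pi$, $H_{13}$ and $H_{23}$. Choose $H_{33}$ so that the symmetric matrix $H=(H_{ij})$ has determinant one. Its leading minors are positive, so it is positive definite. Let $F$ be the solution of the linear equation
\[
 F'=-\tfrac12FH'H^{-1},\qquad F(t_0)=H(t_0)^{-1/2}.
\]
Put $k=(1,w,0)$ and $c=(0,C(w),1)$. Since $\pi$ has degree $n-1$ and the same leading coefficient as $C$, we can define vectors $b_j(t)$ by
\begin{equation}\label{bj}
 \sum_{j=0}^{n-1}b_j'(t)\,w^j=H(c-\pi k),\qquad b_j(t_0)=0 .
\end{equation}
Finally let $q$ and $\rho$ be any functions of one variable, let $f_j'(w)=\rho(w)w^j$, and let $w=w(z)$ be a solution of $z_1+wz_2=q(w)$.

\begin{theorem}\label{rank}
The map
\begin{equation}\label{fan}
 \varphi=F(t)\Big(z+\sum_{j=0}^{n-1}b_j(t)\,f_j\big(w(z)\big)\Big)
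\end{equation}
is a solution, and $\det(d\varphi)=1$. Suppose that $C=w^n$, $H_{12}=0$, $H_{22}=1$, that $H_{11}=\tau(t)$ is not constant and that $\rho(w(z))$ is not identically zero. Then the rank is $n+3$. In particular every rank $m\ge4$ occurs.
\end{theorem}

The first statement is a special case of the following Lemma, in which the variables need not separate.

\begin{lemma}\label{kelvin}
Let $\det F(t)=1$, let $B=F^TF'-(F')^TF$ be constant and put $G=F^TF$. Let $w$ be a real function whose gradient is a multiple of a vector $k(w)$. Suppose that $b=\partial_w\xi(w,t)$ satisfies
\[
 \ip kb=0,\qquad Gb_t+Bb-\tilde c(w)\in\R\,k(w)
\]
for some $\tilde c$. Then $\varphi=F(t)\big(z+\xi(w(z),t)\big)$ is a solution, and $\det(d\varphi)=1$.
\end{lemma}
\begin{proof}
We have $d\varphi=F(I+b\otimes\nabla w)$, so $\det(d\varphi)=1+\ip b{\nabla w}=1$. For vectors $X,Y$ put $\tilde X=X+b\,dw(X)$ and $\tilde Y=Y+b\,dw(Y)$. Then
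\begin{align*}
 h(X,Y)&=\ip{B\tilde X}{\tilde Y}+dw(X)\ip{Gb_t}{\tilde Y}-dw(Y)\ip{Gb_t}{\tilde X}\\
 &=\ip{BX}{Y}+\big(dw\wedge\ip{Gb_t+Bb}{dz}\big)(X,Y).
\end{align*}
Since $dw\wedge\ip k{dz}=0$, the last form equals $dw\wedge\ip{\tilde c}{dz}$, which is independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $G=H^{-1}$, so that $F'=\frac12FG^{-1}G'$. Both $F^TF$ and $G$ solve the equation $2M'=G'G^{-1}M+MG^{-1}G'$, and they agree at $t_0$. Hence $F^TF=G$, $\det F=1$ and $F^TF'=G'/2$, which gives $B=0$. Differentiating the equation for $w$ we get $k=(q'(w)-z_2)\nabla w$. Formula \eqref{division} says that $\ip k{H(c-\pi k)}=0$. So $b=\rho\sum b_jw^j$ satisfies $\ip kb=0$ and $Gb_t=\rho c-\rho\pi k$, and Lemma \ref{kelvin} applies.

Let us compute the rank. A relation $\ip a{dz}+\sum\alpha_j\rho w^jdw=0$ with constant coefficients makes $a$ a multiple of $k(w)$ for all $w$ in an interval. Thus $a=0$, and then all $\alpha_j=0$. The columns of $A$ are $Fe_i$ and $Fb_j$, and they are independent if the $b_j'$ are. Denote the right hand side of \eqref{bj} by $\beta$. In the special case $\pi=w^{n-1}-\tau w^{n-3}+\tau^2w^{n-5}-\dots$ and $\beta^1=H_{13}-\tau\pi=-w\beta^2$. Therefore
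\[
 b_{n+1-2j}'=\big((-\tau)^j,\,0,\,*\big),\qquad b_{n-2j}'=\big(0,\,-(-\tau)^j,\,*\big),\qquad 1\le j\le n/2 .
\]
If $n$ is even, this list contains all the $b_j'$. If $n$ is odd, there is also $b_0'=(0,0,*)$, which is not zero because the third component of $c-\pi k$ is one. The powers of a nonconstant continuous function are independent, so the $b_j'$ are independent.
\end{proof}

For odd $n$ the special case can be written down completely. Then $H_{23}=0$ and $H_{13}=\sigma$, where $\sigma=-(-\tau)^{(n+1)/2}$. Up to a constant rotation, $F$ fixes $e_2$ and acts in the plane of $e_1$ and $e_3$ as
\[
 \begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
 \begin{pmatrix}\tau^{-1/2}&0\\-\sigma\tau^{-1/2}&\tau^{1/2}\end{pmatrix},
 \qquad \theta=\frac{n-1}{2(n+1)}\,\sigma .
\]
Taking $\tau=e^t$, $\rho=1$ and $w=-z_1/z_2$ we obtain elementary solutions of arbitrarily large rank, defined for all $t$. The third dimension is essential here: the entries $H_{13}$ and $H_{23}$ absorb the remainder in \eqref{division}.

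\section{Case of one frequency}

Let us now consider maps
\begin{equation}\label{mono}
 \varphi=z+\re\big(e^{i\omega t}\eta(z)\big),\qquad \eta:D\to\C^3,\quad\omega\in\R\setminus\{0\}.
\end{equation}
Each particle moves on an ellipse, possibly degenerate, and its label is the centre. A direct computation gives
\begin{equation}\label{hmono}
 h=\re\big(i\omega e^{i\omega t}d\eta\wedge dz\big)+\tfrac{i\omega}2\,d\eta\wedge d\bar\eta .
\end{equation}
So $h$ is independent of $t$ if and only if the matrix $S=d\eta$ is symmetric.

A \emph{null curve} is a holomorphic map $\gamma$ from a domain in $\C$ to $\C^3$ such that $\gamma'$ is null and nowhere zero. By the Weierstrass representation, the minimal surfaces in $\R^3$ are locally the real parts of null curves.

\begin{theorem}\label{minimal}
Let $\gamma$ be a null curve, let $q$ be holomorphic and let $w:D\to\C$ satisfy
\begin{equation}\label{jacobi}
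 \ip{\gamma'(w)}z=q(w).
\end{equation}
Put $\eta=\gamma(w)$ and $a=\frac12|\gamma'(w)|\,|\nabla w|$. Then $\det(d\varphi)=1-a^2$, and \eqref{mono} is a solution wherever $a\ne1$. If the surface $\re\gamma$ is not planar, the rank is nine.
\end{theorem}
\begin{proof}
Differentiating \eqref{jacobi} gives $\gamma'=(q'-\ip{\gamma''}z)\nabla w$. So $S=\gamma'\otimes\nabla w$ is symmetric, and at any point and time $e^{i\omega t}S=\nu\otimes\nu$ for a null vector $\nu=\alpha+i\beta$ with $|\nu|^2=2a$. The real part $\alpha\otimes\alpha-\beta\otimes\beta$ has the eigenvalues $a$, $-a$ and $0$, which gives the determinant.

Since $\nabla w$ is null and nonzero, $w$ is a submersion. Its fibres are straight, and they are parallel to the normal $N(w)$ of the surface. Suppose that the surface is not planar and that $\ip{c_0}z+\re\ip{c_1}{\gamma(w)}$ is constant, where $c_0\in\R^3$ and $c_1\in\C^3$. Differentiating along the fibres gives $\ip{c_0}N=0$. The Gauss map is open, so $c_0=0$. Then $\ip{c_1}{\gamma'}=0$. The direction of $\gamma'$ covers an open part of the conic of null directions, so $c_1=0$. The nine columns $e_j$, $e_j\cos\omega t$, $-e_j\sin\omega t$ are also independent.
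\end{proof}

Equation \eqref{jacobi} can be solved for $w$ near any pair $(z,w)$ at which it holds and $q'\ne\ip{\gamma''}z$. If $\gamma(w)=w\,(i,0,1)$, then $w$ is a holomorphic function of $z_3+iz_1$ and we recover the planar Gerstner type family of \cite{AY,ST1}. As a nonplanar example take Enneper's surface and $q=0$:
\begin{equation}\label{enneper}
 \gamma=\Big(w-\frac{w^3}3,\ iw+\frac{iw^3}3,\ w^2\Big),\qquad w=\frac{z_1+iz_2}{|z|-z_3},\qquad a=\frac{(1+|w|^2)^2}{2|z|}.
\end{equation}
In the half space $z_3<-2$ we have $a<2/|z|<1$, so $\varphi$ is injective there at all times.

Like Gerstner's wave, these flows remain exact when $\eta$ is multiplied by a constant. This property characterizes them.

\begin{theorem}\label{converse}
Suppose that the Jacobian and the form $h$ of $z+\varepsilon\re(e^{i\omega t}\eta)$ are independent of $t$ for all small $\varepsilon$. Then either $\eta$ is affine, or it is as in Theorem \ref{minimal} near every point where $d\eta\ne0$.
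\end{theorem}
\begin{proof}
The matrix $S$ is symmetric and the characteristic polynomial of $\re(e^{i\omega t}S)$ is independent of $t$. Taking traces of powers we get
\[
 \tr S=\tr S^2=\tr S^3=0,\qquad \tr(S^2\bar S)=0 .
\]
In particular $S$ is nilpotent.

Suppose that $S^2\ne0$ at some point. Nearby $S^2=\nu\otimes\nu$, where $\nu$ is null and $S\nu=0$. Let $N$ be a real unit vector orthogonal to $\nu$. The range of $S$ is spanned by $\nu$ and $N$, so $S$ is a combination of $N\otimes N$, $\nu\otimes\nu$ and $\nu\otimes N+N\otimes\nu$. The conditions $\tr S=0$ and $\tr(S^2\bar S)=0$ remove the first two terms. For a suitable sign of $N$ we thus have $S=\nu\otimes N+N\otimes\nu$.

Write $\partial_X\nu=\alpha(X)\nu+\beta(X)N$, where $\alpha$ and $\beta$ are extended complex linearly. The form $T(X,Y,Z)=\ip{(\partial_XS)Y}Z$ is totally symmetric, and
\[
 T(X,\nu,\nu)=T(X,\nu,N)=0,\quad T(X,\nu,\bar\nu)=-|\nu|^2\beta(X),\quad T(X,\bar\nu,\bar\nu)=-2|\nu|^2\,\overline{\beta(\bar X)} .
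\]
Symmetry gives $\beta(\nu)=\beta(N)=0$ and $\beta(\bar\nu)=2\overline{\beta(\bar\nu)}$. So $\beta=0$, $N$ is constant and $\partial_XS=\alpha(X)S$. Now $\alpha(X)SY=\alpha(Y)SX$ and $S$ has rank two, so $\alpha=0$. Hence $S$ is locally constant wherever $S^2\ne0$, and by connectedness it is constant in $D$.

Otherwise $S^2=0$ everywhere, and near a point where $S\neq0$ we have $S=\nu\otimes\nu$ with $\nu$ null. Choose $j$ with $\nu^j\ne0$ and put $w=\eta^j$. This is a submersion to $\C$, and every $d\eta^l$ is a multiple of $dw$. So $\eta=\gamma(w)$, where $\gamma$ is holomorphic and $\gamma'$ is a nonzero multiple of $\nu$. The differential of $\ip{\gamma'(w)}z$ is also a multiple of $dw$, which gives \eqref{jacobi}.
\end{proof}

\section{Deep water, the spatial dependence}

In this section and the next one $D=\R^2\times(-\infty,0]$ and
\begin{equation}\label{expo}
 \varphi(z,t)=\chi(z)+tU(z)+\xi(z,t),\qquad \xi=\sum_{\lambda\in E}e^{\lambda t}\xi_\lambda(z).
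\end{equation}
Here $E\subset\C\setminus\{0\}$ is a finite set closed under conjugation, and $\xi_{\bar\lambda}=\bar\xi_\lambda$. We call the numbers $\lambda$ frequencies. We say that \eqref{expo} is a \emph{deep water flow} if it is a solution and the maps $\chi-z$ and $\xi_\lambda$
\begin{itemize}
\item are real analytic on $D$, boundary included,
\item are periodic in $(z_1,z_2)$ with respect to some lattice $\Gamma\subset\R^2$, and
\item tend uniformly to zero as $z_3\to-\infty$, together with their derivatives up to order four.
\end{itemize}
Nothing but smoothness is required of the drift $U$. Our main results are the following.

\begin{theorem}\label{deep}
Let $\varphi$ be a deep water flow with $\xi\not\equiv0$. Then, after a rotation of the horizontal coordinates,
\begin{equation}\label{planar}
 \varphi=\chi+t\,(U_0+We_2)+\re\big(e^{i\omega t}f\,\nu\big),\qquad \nu=(i,0,1).
\end{equation}
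Here $\omega\ne0$ is real, $U_0$ is constant and $\chi$ is a local diffeomorphism. Locally $W$ is a function of $\chi^1$ and $\chi^3$, and $f$ is a holomorphic function of $\zeta=\chi^3+i\chi^1$ with $|f'|<1$.
\end{theorem}

\begin{theorem}\label{gerstner}
Let $g>0$, and let $\varphi$ be a deep water flow whose pressure is constant along $z_3=0$ at each time. Then either the free surface is always flat and horizontal, or in \eqref{planar}
\[
 f=f_0\,e^{\kappa\zeta},\qquad \omega^2=g\kappa ,
\]
with a constant $f_0\neq0$, and $\chi^3$ is constant on $z_3=0$. In the latter case $\varphi$ is Gerstner's wave, up to a uniform motion and a current along the crests.
\end{theorem}

Such a current can be added to any planar flow \cite{YZ}, so it cannot be excluded. Example \eqref{enneper} shows that without periodicity there are nonplanar flows in a half space whose deformation dies out with depth.

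We prove the Theorems in a series of Lemmas. First we remove the drift.

\begin{lemma}\label{drift}
The map $\psi=\chi+\xi$ is a solution, and $d\xi_{tt}\wedge dU=0$.
\end{lemma}
\begin{proof}
Both $\det(d\psi+t\,dU)$ and $h_t=d\psi_{tt}\wedge d\psi+t\,d\xi_{tt}\wedge dU$ are polynomials in $t$ whose coefficients are sums of exponentials. The functions $t^je^{\lambda t}$ are linearly independent, so we may compare the coefficients of each power of $t$.
\end{proof}

At large depth $\chi$ is a diffeomorphism close to the identity, and it commutes with $\Gamma$. Using it to relabel, we may assume that $\psi=z+\xi$ in some half space $z_3\le z_*$. Periodicity and decay are preserved. Let $\sigma_2$ be the sum of the principal minors of order two, and let $[\,\cdot\,]_\lambda$ be the coefficient of $e^{\lambda t}$. For $\lambda\in E$, Theorem \ref{criterion} gives
\begin{equation}\label{divcurl}
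 \dv\xi_\lambda=-\big[\sigma_2(d\xi)+\det(d\xi)\big]_\lambda,\qquad
 \curl\xi_\lambda=-\frac1\lambda\Big[\sum_j\nabla\xi^j_t\times\nabla\xi^j\Big]_\lambda .
\end{equation}
Put $P=(d\xi_\lambda)_{\lambda\in E}$ and denote the right hand sides by $\mathcal N(P)$. This is a polynomial with only quadratic and cubic terms.

Let $s=z_*-z_3$ be the depth. We write periodic functions as $f=\sum_k\hat f(k,s)e^{i(k_1z_1+k_2z_2)}$, where $k$ runs through the dual lattice $\Gamma^*$, and set
\[
 \|f\|_\mu=\sum_{k\in\Gamma^*}\ \sup_{s\ge0}\,e^{\mu s}|\hat f(k,s)|,\qquad \delta=\tfrac12\min_{k\ne0}|k| .
\]
Then $\|f_1f_2\|_{\mu_1+\mu_2}\le\|f_1\|_{\mu_1}\|f_2\|_{\mu_2}$. Since $P$ tends to zero with three derivatives, $\varepsilon=\|P\|_0$ can be made as small as we wish by lowering $z_*$.

\begin{lemma}\label{extension}
If $z_*$ is low enough, then $\|P\|_\delta<\infty$ and every $\hat P(k,\cdot)$ extends to a bounded holomorphic function in the interior of $\Sigma$.
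\end{lemma}
\begin{proof}
Fix $\lambda$ and $k\ne0$, put $\kappa=|k|$ and turn the axes so that $k=(\kappa,0)$. Let $\eta$, $c_0$ and $(c_1,c_2,c_3)$ be the $k$th Fourier coefficients of $\xi_\lambda$, its divergence and its curl. Thus
\[
 c_0=i\kappa\eta^1-\partial_s\eta^3,\quad c_1=\partial_s\eta^2,\quad c_2=-\partial_s\eta^1-i\kappa\eta^3,\quad c_3=i\kappa\eta^2 .
\]
The functions $u_\pm=\kappa(\eta^3\mp i\eta^1)$ satisfy $\partial_su_\pm=\mp\kappa u_\pm-\kappa r_\pm$, where $r_\pm=c_0\mp ic_2$. They are bounded, so
\begin{equation}\label{duhamel}
 u_+(s)=e^{-\kappa s}u_+(0)-\kappa\int_0^se^{-\kappa(s-\sigma)}r_+(\sigma)\,d\sigma,\qquad
 u_-(s)=\kappa\int_s^\infty e^{-\kappa(\sigma-s)}r_-(\sigma)\,d\sigma .
\end{equation}
The Fourier coefficient of $d\xi_\lambda$ is a linear combination of $u_\pm$ and the $c_j$, with coefficients bounded independently of $k$. For $k=0$ it is a combination of the $c_j$ alone. Hence
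\begin{equation}\label{fixed}
 P=P_0+\mathcal T\mathcal N(P),
\end{equation}
where $P_0$ comes from the terms $e^{-\kappa s}u_+(0)$, and the linear operator $\mathcal T$ is bounded for $\|\cdot\|_0$ independently of $z_*$. So \eqref{fixed} has at most one solution in a small fixed ball of this norm.

Now consider sequences of functions which are continuous on $\Sigma$ and holomorphic inside, with the norms $\|f\|_{\mu,\Sigma}=\sum_k\sup_\Sigma e^{\mu\re s}|\hat f(k,s)|$. The product inequality still holds, and $\|P_0\|_{\delta,\Sigma}=O(\varepsilon)$. In \eqref{duhamel} we take the second integral along a horizontal ray, and the first along a parabola $\sigma=x+i\theta x^2$ with $|\theta|\le1$. On the parabola $|d\sigma|\le(1+2x)dx$. Since $(1+2x)e^{-\delta x}$ is bounded and $\kappa\ge2\delta$, we get $\|\mathcal Tr\|_{\delta,\Sigma}\le\text{const}\cdot\|r\|_{2\delta,\Sigma}$. Thus, for small $\varepsilon$, the right hand side of \eqref{fixed} is a contraction of a ball of radius $O(\varepsilon)$ for $\|\cdot\|_{\delta,\Sigma}$. On the real axis its fixed point is $P$, by the uniqueness above.
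\end{proof}

For $k\in\Gamma^*\setminus\{0\}$ the vector $K(k)=(ik,|k|)\in\C^3$ is null. Let $\mathcal K$ be the set of nonempty finite sums of these vectors. Every $K=(ik,\mu)\in\mathcal K$ has $\mu\ge|k|$, and only finitely many have $\mu$ below a given bound. By the triangle inequality, a sum of elements of $\mathcal K$ is null only if the summands are null and are positive multiples of each other.

\begin{lemma}\label{expansion}
There is a formal series
\begin{equation}\label{formal}
 \sum_{K\in\mathcal K,\ \lambda\in E}a_{K,\lambda}\,e^{\ip Kz+\lambda t},\qquad a_{K,\lambda}\in\C K\ \text{ whenever $K$ is null},
\end{equation}
whose termwise differential is an asymptotic expansion of $d\xi$: for each $\mu$ it has a partial sum whose difference from $P$ has finite norm $\|\cdot\|_\mu$. If a linear combination of the entries of $P$ has zero expansion, then it vanishes for $z_3\le z_*$.
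\end{lemma}
\begin{proof}
We show that for arbitrarily large $\mu$ there is a finite sum $P^\mu=\sum P_Ke^{\ip Kz}$ such that $\|P-P^\mu\|_\mu<\infty$, and such that for null $K$ the matrices in $P_K$ are multiples of $K\otimes K$. For $\mu=\delta$ we take $P^\mu=0$.

Given $P^\mu$, we have $\mathcal N(P)=\mathcal N(P^\mu)+r$ with $\|r\|_{\mu+\delta}<\infty$. No null exponent occurs in $\mathcal N(P^\mu)$. Indeed, it could only come from matrices whose rows are all parallel to one vector, and on these the minors and cross products in \eqref{divcurl} vanish. So there is no resonance in \eqref{duhamel}, and $\mathcal T\mathcal N(P^\mu)$ is a finite sum of exponentials.

Choose $\mu'\in(\mu+\delta/2,\mu+\delta)$ different from all the numbers $|k|$. The modes of $P_0+\mathcal Tr$ with $k=0$ or $\kappa>\mu'$ have finite norm $\|\cdot\|_{\mu'}$, because $\kappa/(\kappa-\mu')$ is bounded. For the finitely many other modes we write $\int_0^s=\int_0^\infty-\int_s^\infty$ in \eqref{duhamel}, and obtain a multiple of $e^{-\kappa s}$ plus $O(e^{-\mu's})$. Now \eqref{fixed} gives $P^{\mu'}$. All its terms with a null exponent arise from $u_+=\text{const}\cdot e^{-\kappa s}$ and $u_-=c_j=0$. This is the field $K(k)e^{\ip{K(k)}z}$ up to a constant factor, so they have the required form.

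The coefficients of an asymptotic expansion are unique, so we obtain one series for $P$. Integrating its third column from $z_3=-\infty$ gives \eqref{formal}, and the first two columns are obtained from \eqref{formal} by multiplying by $ik$. The last statement follows by applying Lemmas \ref{extension} and \ref{PL} to each Fourier coefficient.
\end{proof}

\section{Deep water, the time dependence}

A series $\xi$ of the form \eqref{formal}, real or not, will be called a \emph{formal solution} if the Jacobian and the form $h$ of $z+\xi$, computed termwise, are independent of $t$. Asymptotic expansions can be multiplied, so the series of Lemma \ref{expansion} is a formal solution. So far we have only used the equations \eqref{divcurl}, which belong to the frequencies in $E$. The rigidity comes from the fact that the nonlinear terms may not create any other nonzero frequency.

A nonzero term of \eqref{formal} with $K=K(k)$ will be called a \emph{free wave}, and $k/|k|$ is its \emph{direction}.

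\begin{lemma}\label{free}
A formal solution is determined by its free waves. Each of its exponents $(K,\lambda)$ is a sum of exponents of free waves.
\end{lemma}
\begin{proof}
Let $a=a_{K,\lambda}$. Equations \eqref{divcurl} express $\ip Ka$ and $K\times a$ by products of two or three terms whose exponents add up to $(K,\lambda)$. If $K$ is not null, this determines $a$, since $\ip KKa=\ip KaK-K\times(K\times a)$. Both claims follow by induction on $K^3$.
\end{proof}

Let $L(\lambda)=\re(e^{-i\theta}\lambda)$, where $\theta$ is such that $L$ is injective on the additive group generated by $E$. This excludes only countably many $\theta$. We order the group by the values of $L$; in particular, $\lambda$ is \emph{positive} if $L(\lambda)>0$.

\subsection{Two directions}

\begin{lemma}\label{two}
Suppose that the free waves of a formal solution have exactly two directions, and that those of the first direction have positive frequencies, the largest of which is $\lambda_1$. Then:
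\begin{enumerate}
\item some free wave of the second direction has a frequency $\le-\lambda_1$;
\item if none has a frequency $<-\lambda_1$, then all free waves of the first direction have the frequency $\lambda_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_1$ and $K_2$ be the null vectors which belong to the shortest elements of $\Gamma^*$ in the two directions. Then $\ip{K_1}{K_2}>0$, so there is a vector $K_0$ orthogonal to both with $\ip{K_0}{K_0}=1$. Put
\[
 \zeta_j=\ip{K_j}z,\qquad Y_j=\ip{K_j}\xi,\qquad X_j=\zeta_j+Y_j .
\]
By Lemma \ref{free}, the $Y_j$ are power series in $x=e^{\zeta_1}$ and $y=e^{\zeta_2}$ without constant term. In these coordinates
\[
 h=d(\partial_tY_0)\wedge dX_0+\frac{d(\partial_tY_1)\wedge dX_2+d(\partial_tY_2)\wedge dX_1}{\ip{K_1}{K_2}} .
\]
The only part containing $d\zeta_0$ is $d(\partial_tY_0)\wedge d\zeta_0$. It is independent of $t$ and $0\notin E$, so $Y_0=0$. The Jacobian condition now says that $\partial_t(dX_1\wedge dX_2)=0$, which means that the two terms in the numerator are equal. Hence
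\begin{equation}\label{half}
 d(\partial_tY_1)\wedge dX_2\quad\text{is independent of }t .
\end{equation}

The terms of $\xi$ without $y$ are the free waves of the first direction, and they are multiples of $K_1$. Likewise the terms without $x$ are multiples of $K_2$. Both kinds occur, so
\[
 \partial_tY_1=y^nR(x,t)+O(y^{n+1}),\qquad Y_2=f(x,t)+O(y),
\]
where $n\ge1$, $R\ne0$, and the frequencies of $f_x$ are those of the free waves of the first direction. The coefficient of $y^n$ in \eqref{half} shows that
\begin{equation}\label{ode}
 R_x-nf_xR\quad\text{is independent of }t .
\end{equation}

Let $\rho_+$ and $\rho_-$ be the largest and the smallest frequency of $R$; they exist because $E$ is finite. There are no zero divisors among power series in $x$, so the frequency $\rho_++\lambda_1$ occurs in $f_xR$. It does not occur in $R_x$, and \eqref{ode} gives $\rho_+=-\lambda_1$. Hence $\rho_-\le-\lambda_1<0$. All frequencies of $f_xR$ are larger than $\rho_-$, so by \eqref{ode} the frequency $\rho_-$ does not occur in $R_x$. Its coefficient in $R$ is therefore a nonzero constant, and $\xi$ has a term in $y^ne^{\rho_-t}$. This is a free wave of the second direction, which proves the first claim.

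Under the assumption of the second claim $\rho_-=\rho_+$, so $R$ is a constant multiple of $e^{-\lambda_1t}$. Then \eqref{ode} shows that $e^{-\lambda_1t}f_x$ is independent of $t$.
\end{proof}

\subsection{Any number of directions}

\begin{lemma}\label{one}
In a formal solution all free waves of positive frequency have the same direction.
\end{lemma}
\begin{proof}
We first describe a way to truncate formal solutions. Let $\ell(K,\lambda)$ be a real additive function which is nonnegative on the exponents of the free waves. Consider the ring of series whose exponents are sums of these, the empty sum included. Deleting the terms with $\ell>0$ is a homomorphism of this ring, and it commutes with all derivatives. By Lemma \ref{free} it turns our formal solution into another one, whose free waves are those with $\ell=0$.

Suppose that the free waves of positive frequency have at least two directions. For each of these waves and each $b$ in the open unit disc of $\R^2$ consider the positive number
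\begin{equation}\label{ratio}
 \frac{L(\lambda)}{|k|-\ip bk}\, .
\end{equation}
Since $E$ is finite, these numbers tend to zero as $|k|\to\infty$, locally uniformly in $b$. So their maximum $M(b)$ is attained, and near a given $b$ only finitely many waves can attain it. For a direction $e$ let $Z_e$ be the set of those $b$ for which a wave of direction $e$ attains the maximum. The sets $Z_e$ form a locally finite cover of the disc by relatively closed sets.

No $Z_e$ is the whole disc. Indeed, let $b$ tend to another direction $e'$ which occurs. Then \eqref{ratio} tends to infinity for a wave of direction $e'$, while it stays uniformly bounded for the waves of direction $e$. Since the disc is connected, two different sets $Z_e$ have a common point $b$.

Now truncate with
\[
 \ell\big((ik,\mu),\lambda\big)=M(b)\big(\mu-\ip bk\big)-L(\lambda).
\]
This is nonnegative on all free waves, and it vanishes exactly on those which attain the maximum. We obtain a formal solution with finitely many free waves. They all have positive frequency, and they have at least two directions.

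Choose two of these directions which are neighbours on the unit circle. There is an affine function $\alpha-\ip\beta e$ which vanishes at these two and is positive at the others. Truncate once more, with $\ell=\alpha\mu-\ip\beta k$. The result has exactly two directions and only positive frequencies. This contradicts the first claim of Lemma \ref{two}.
\end{proof}

\subsection{The flow and its free surface}

\begin{proof}[Proof of Theorem \ref{deep}]
By analyticity, $\xi$ does not vanish identically at large depth. So by Lemmas \ref{expansion} and \ref{free} its expansion contains a free wave. Lemma \ref{one}, applied to $L$ and to $-L$, shows that the direction of a free wave depends only on the sign of $L(\lambda)$. Since $\xi$ is real, the free waves come in pairs $(k,\lambda)$ and $(-k,\bar\lambda)$. Hence there are exactly two directions, they are opposite, and $L(\lambda)L(\bar\lambda)<0$ for every free wave. Letting $\theta\to0$ in the definition of $L$ we get $\re\lambda=0$.

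Thus the frequencies of one direction are the negatives of those of the other. By the second claim of Lemma \ref{two}, all free waves of the first direction have the same frequency $i\omega$. Rotate the coordinates so that this direction is $(1,0)$. The sum of all free waves is then $\re(e^{i\omega t}\tilde f\nu)$, where $\tilde f$ is a formal series of exponentials of $\ip\nu z$. This sum is itself a formal solution: its Jacobian is $1-|\tilde f'|^2$, and $h$ is independent of $t$ by \eqref{hmono}. By Lemma \ref{free} it is the whole expansion.

The last part of Lemma \ref{expansion} now shows that, at large depth, $d\xi_\lambda=0$ for $\lambda\ne\pm i\omega$ and $d\xi_{i\omega}$ is a multiple of $\nu\otimes\nu$. The $\xi_\lambda$ tend to zero, so in the original labels
\[
 \xi=\re(e^{i\omega t}f\nu),\qquad df\wedge d\zeta=0,\qquad \zeta=\ip\nu\chi
\]
for some function $f$. By analyticity this holds in all of $D$.

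We have $\psi^3+i\psi^1=\zeta+e^{-i\omega t}\bar f$ and $\psi^2=\chi^2$. Since $\det(d\psi)\ne0$, the form
\[
 (d\zeta\wedge d\bar\zeta-df\wedge d\bar f)\wedge d\chi^2
\]
has no zeros. As $df$ and $d\zeta$ are proportional, it follows that $|df|\ne|d\zeta|$ everywhere. At large depth $|df|<|d\zeta|$, so this holds throughout $D$. Hence $df=f'd\zeta$ with $|f'|<1$, and $\chi$ is a local diffeomorphism.

It remains to find the drift. We use $\chi$ as local labels and put $V=U^3+iU^1$. Lemma \ref{drift} gives $df\wedge dV=0$. The zeros of $f'$ are nowhere dense, so $V$ is locally a holomorphic function of $\zeta$. Therefore the Jacobian of $\varphi$ is
\[
 \big(|1+tV'|^2-|f'|^2\big)\Big(1+t\,\frac{\partial U^2}{\partial\chi^2}\Big).
\]
This polynomial in $t$ is a nonzero constant, so $V'=0$ and $\partial U^2/\partial\chi^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gerstner}]
If $\xi=0$, then \eqref{pressure} gives $d\varphi^3=0$ along the boundary, and the surface is horizontal. Otherwise we insert \eqref{planar} in \eqref{pressure} and obtain
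\[
 -dp=\re\big(e^{i\omega t}(gf'-\omega^2f)\,d\zeta\big)+d\big(g\chi^3-\tfrac12\omega^2|f|^2\big).
\]
This vanishes along the boundary for all $t$, so both terms do. The real kernel of $d\zeta$ is a line, so $d\zeta$ does not vanish on any tangent plane of the boundary. Hence $gf'=\omega^2f$ on the boundary. Near a boundary point $gf'-\omega^2f$ is thus a holomorphic function of $\zeta$ which vanishes on a curve. So it is zero there, and by analyticity in all of $D$. This gives $f=f_0e^{\kappa\zeta}$ with $\kappa=\omega^2/g$. The second term then equals $g(1-|f'|^2)\,d\chi^3$, so $\chi^3$ is constant on the boundary.
\end{proof}

\section{Vorticity}

We end by computing the vorticity of the two new families. By Cauchy's formula
\[
 \curl u=\frac{1}{\det(d\varphi)}\,d\varphi\sum_j\nabla\varphi^j_t\times\nabla\varphi^j .
\]
For the solutions \eqref{fan}, the proof of Lemma \ref{kelvin} gives $h=\rho\,dw\wedge\ip c{dz}$, and so
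\[
 \curl u=\frac{\rho(w)}{q'(w)-z_2}\,F(t)\,\big(w,\,-1,\,C(w)\big)^T .
\]
The vortex lines are straight, and within each phase plane they are parallel. The polynomial $C$, whose degree governs the rank, describes how they turn from one plane to the next.

For the solutions of Theorem \ref{minimal}, formula \eqref{hmono} gives $h=\frac{i\omega}2|\gamma'|^2dw\wedge d\bar w$. Hence
\[
 \curl u=\frac{2\omega a^2}{1-a^2}\,N,
\]
where $N$ is the unit vector along $\nabla\re w\times\nabla\im w$. This is the formula for the planar Gerstner type flows in \cite{ST1}, with the normal of the plane replaced by the normal of the minimal surface. The vortex lines are the straight fibres of $w$, and each of them is translated rigidly along an ellipse. Moreover $h$ is $2\omega$ times the pullback of the area form of $\re\gamma$. So the circulation around a vortex tube is $2\omega$ times the area of the corresponding piece of the minimal surface.

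\end{document}
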